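# Waterlike density anomaly in the infinite extended Hubbard chain at any hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** A density anomaly was found in the one-dimensional extended Hubbard model by treating the chain as a set of independent pairs of sites. We prove that the infinite chain has such an anomaly for every hopping $t>0$ whenever $U>-4t$ and $(U+4t)(V+2t)>8t^2$. Together with the free case, this covers all repulsive couplings. We also obtain the low-temperature shape of the anomaly. The thermal expansion coefficient changes sign at points that approach the saturation pressure $P_c$ as $T\propto(P_c-P)^{3/2}$, with a prefactor fixed by the Heisenberg chain. The mechanism is an entropy peak whose height vanishes as $T^{1/3}$, so no residual entropy is needed.

## 1 Introduction

Liquid water at atmospheric pressure contracts on heating until it reaches its temperature of maximum density (TMD), near 4 °C. Simple fluids reproduce this when two interaction lengths compete [1]. In one-dimensional lattice gases the effect has been traced to the residual entropy at a ground-state transition [2]. Similar anomalies occur in the Bose–Hubbard model [3].

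Habitzreuter, Rizzatti and Barbosa [4] carried this picture over to fermions. For the extended Hubbard chain they found up to three anomalous regions, each attached to a ground-state transition and to a residual entropy peak. Their calculation replaces the chain by independent pairs of sites, so it has a discrete spectrum and no metallic phase. Later Monte Carlo work reported a density anomaly in two dimensions [5]. Bethe ansatz thermodynamics is available at $V=0$ [6], and sign changes of the thermal expansion near quantum critical points are expected on scaling grounds [7]. We know of no proof of the anomaly for the interacting infinite chain at arbitrary hopping.

Here we give such a proof, with no restriction to weak, strong or integrable couplings. Just below saturation the chain is a dilute gas of holes of density $n$. Their spins form a Heisenberg chain with exchange $J\propto n^3$, a picture familiar from Refs. [8,9]. Compression removes holes, but it also weakens $J$ and disorders the remaining spins. We show that the second effect wins in a window of pressures, which makes the thermal expansion negative.

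The closest rigorous work is that of Agerskov, Reuvers and Solovej [10], who derived the Heisenberg term in the ground-state energy of a continuum gas with repulsive interactions. We follow their scheme: a Dyson-type removal of close encounters, a transfer of the spin dependence to alternate bonds, and a patched free-fermion trial state. We extend it to the lattice, to partly attractive couplings and to positive temperature, and then deduce the anomaly.

Section 2 derives the pressure near saturation. Section 3 proves the anomaly and its scaling law, and Section 4 discusses what remains open.

## 2 Model and Methods

The Hamiltonian is

$$\mathcal H=-t\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.})+U\sum_x d_x+V\sum_x n_xn_{x+1}-\mu\sum_x n_x ,$$

where $d_x=n_{x\uparrow}n_{x\downarrow}$ and $t>0$. We set $k_B$ and the lattice spacing to one.

Let $P(\mu,T)$ be the pressure of the infinite chain, $\rho=\partial_\mu P$ its density, and $s=\partial_TP$ its entropy per site. At $T>0$, the pressure of a translation-invariant finite-range quantum chain is real analytic in the temperature and the couplings [11]. This applies here through the Jordan–Wigner map. By a Maxwell relation, the thermal expansion coefficient is

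$$\alpha=-\frac1\rho\Big(\frac{\partial\rho}{\partial T}\Big)_P=-\rho\Big(\frac{\partial\bar s}{\partial P}\Big)_T,\qquad \bar s=\frac s\rho. \tag{1}$$

A density anomaly means that $\alpha<0$ at some $(P,T)$. We work in the region

$$\mathcal R=\{(U,V):\ U>-4t,\ \ (U+4t)(V+2t)>8t^2\}.$$

In the rest of this section $t=1$ and $(U,V)\in\mathcal R$.

### 2.1 Holes and the pair Hamiltonian

The transformation $c_{x\sigma}\to(-1)^xc^\dagger_{x\sigma}$ gives

$$P=P_c-2h+p(h,T),\qquad P_c=U+4V+4,\qquad h=U+4V+2-\mu. \tag{2}$$

Here $p$ is the pressure of holes with chemical potential $h$ and Hamiltonian $\sum_xb_x$, where

$$b_x=\sum_\sigma(c_{x\sigma}-c_{x+1,\sigma})^\dagger(c_{x\sigma}-c_{x+1,\sigma})+\frac U2(d_x+d_{x+1})+Vn_xn_{x+1}.$$

The pair Hamiltonian $b_x$ conserves $\nu=n_x+n_{x+1}$. Its spectrum is as follows.

| $\nu$ | Eigenvalues |
|---|---|
| 0 | $0$ |
| 1 | $0,\ 2$ |
| 2 | $2+V$ (triplet), $\ 2+U/2$, and those of $\begin{pmatrix}2+V&-2\\-2&2+U/2\end{pmatrix}$ |
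| 3 | $3+U/2+2V\pm1$ |
| 4 | $4+U+4V$ |

The matrix couples the two-site singlet to the symmetric doubly occupied state. It is positive definite exactly in $\mathcal R$. In that region $(U+4)+4(V+2)>4\sqrt8>8$, so all eigenvalues with $\nu\ge2$ exceed some $\kappa>0$. In particular $b_x\ge0$, and the ground state is fully occupied for $P>P_c$.

Define

$$\lambda_0=\frac{2}{2+V-8/(U+4)},\qquad \lambda_1=\frac2{2+V},\qquad \Lambda=\lambda_0-\lambda_1>0 .$$

Number the holes from left to right, and let $Q_i=\frac14-\mathbf S_i\cdot\mathbf S_{i+1}$ be the singlet projector of holes $i$ and $i+1$. Put

$$\hat\lambda_i=\lambda_1+\Lambda Q_i,\qquad q_i=\hat\lambda_i-1.$$

Minimizing over the doubly occupied amplitudes shows that, in the sector $\nu=2$, $b_x\ge2\hat\lambda^{-1}\mathbb 1_{n_x=n_{x+1}=1}$. Hence, for $0<\epsilon<1$,

$$b_x\ge b_x\mathbb 1_{\nu=1}+2(1-\epsilon)\hat\lambda^{-1}\mathbb 1_{n_x=n_{x+1}=1}+\epsilon\kappa\,\mathbb 1_{\nu\ge2}. \tag{3}$$

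We use two reference systems. The first is the Heisenberg chain, with

$$\omega(\tau)=\lim_{N\to\infty}\frac\tau N\ln\operatorname{Tr}e^{\sum_{i<N}Q_i/\tau}$$

and entropy per spin $s_H=\omega'$. The second is the free spinless gas with dispersion $\varepsilon(k)=2-2\cos k$. For $0<h\le1$, the Sommerfeld estimate for its pressure is

$$p_F(h,T)=\frac T\pi\int_0^\pi\ln\big(1+e^{(h-\varepsilon(k))/T}\big)dk=\frac{2h^{3/2}}{3\pi}+O\big(h^{5/2}+T^2h^{-1/2}\big). \tag{4}$$

Finally, set

$$n_0=\frac{\sqrt h}\pi,\qquad p_0=\frac{2h^{3/2}}{3\pi},\qquad J=\Lambda p_0 .$$

**Proposition.** *Fix $\tau>0$ and let $T=\tau J$. As $h\downarrow0$,*

$$p(h,T)=p_0+n_0\eta+o(h^2),\qquad \eta=(\lambda_1-1)p_0+J\omega(\tau). \tag{5}$$

The proof occupies the next two subsections. It uses a large integer $R$, and we let $h\to0$ before $R\to\infty$. Constants $C$ depend only on $U,V,\tau$, while $C_R$ may also depend on $R$. For holes at ordered positions $x_i$, the gap $r_i=x_{i+1}-x_i$ is called *short* if $r_i<R$.

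### 2.2 Upper bound on the pressure

Let $X(m)=\{1\le y_1<\dots<y_N\le m\}$. Two configurations are joined by an edge if they differ by one step of one particle. For numbers or spin operators $\gamma_i$, define

$$\langle\psi,K[\gamma]\psi\rangle=\sum_{\text{edges }yy'}|\psi(y)-\psi(y')|^2+2\sum_{i<N}\ \sum_{y:\,y_{i+1}=y_i+1}\langle\psi(y),\gamma_i\psi(y)\rangle .$$

The operator $K[1]$ describes free spinless fermions with levels $\varepsilon(\pi j/m)$, $0\le j<m$.

**Lemma 1.** *If $R\ge40$ and the $\gamma_i$ are numbers in $[1/(2R),2/R]$, then*

$$K[\gamma]-hN\ge-h-p_F(h,0)\Big[m+\sum_i(\gamma_i^{-1}-1)+300\Big].$$

*Proof.* Put $\delta_i=10/(R\min(i,N-i))^2$ and $A_i=(\gamma_i-\delta_i)^{-1}$. Then $A_i\ge R/2$, and

$$\sum_i(A_i-\gamma_i^{-1})\le\sum_i\frac{80}{\min(i,N-i)^2}<300 .$$

Let $L=m+\sum_i(A_i-1)$ and $\theta=\pi/L$. Define

$$z_j=y_j-\tfrac12+\sum_{i<j}(A_i-1),\qquad \Theta(z)=\prod_{j<k}(\cos\theta z_j-\cos\theta z_k)>0 .$$

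The function $\Theta$ is proportional to $\det[\cos(a\theta z_j)]$, $0\le a<N$. It therefore solves the free difference equation with eigenvalue $E_*=\sum_{a<N}\varepsilon(a\theta)$. It also satisfies the reflecting condition at both ends of the box. Accounting for the moves blocked at contacts, we get

$$\frac{K[\gamma]\Theta}{\Theta}=E_*+\sum_{i:\,y_{i+1}=y_i+1}\Big[2\gamma_i-2+\frac{\Theta(z+e_i)+\Theta(z-e_{i+1})}{\Theta(z)}\Big], \tag{6}$$

where the $e_i$ are unit vectors.

At a contact $z_{i+1}-z_i=A_i$. For each $k\ne i,i+1$, the factor

$$|\cos\theta\zeta-\cos\theta z_k|=2\sin\frac{\theta|\zeta-z_k|}2\,\sin\frac{\theta(\zeta+z_k)}2$$

is log-concave in $\zeta\in[z_i,z_{i+1}]$. These factors thus contribute at least $1$ to the ratio $\Theta(z+e_i)\Theta(z-e_{i+1})/\Theta(z)^2$. With $S=z_i+z_{i+1}$, the remaining factor contributes

$$\frac{\sin^2(\theta(A_i-1)/2)}{\sin^2(\theta A_i/2)}\Big(1-\frac{\sin^2(\theta/2)}{\sin^2(\theta S/2)}\Big)\ge(1-A_i^{-1})^2(1-\delta_i).$$

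Here we used that $\sin(u)/u$ decreases on $(0,\pi)$ and that $\min(S,2L-S)\ge\frac R2\min(i,N-i)$.

By the arithmetic–geometric mean inequality, the fraction in (6) is at least $2(1-A_i^{-1}-\delta_i)=2-2\gamma_i$. Every bracket in (6) is therefore nonnegative. Since $K[\gamma]$ has nonpositive off-diagonal entries and $\Theta>0$, the Perron–Frobenius theorem gives $K[\gamma]\ge E_*$. Comparing the sum with an integral gives $E_*-hN\ge-h-Lp_F(h,0)$. ∎

Now take $\ell=\lceil h^{-5/4}\rceil$, $\epsilon=R^{-3}$ and $H_\ell=\sum_{x=1}^{\ell-1}b_x$. Deleting the nonnegative bonds between boxes of length $\ell$ gives

$$\ell\,p\le T\ln\Xi,\qquad \Xi=\operatorname{Tr}e^{-(H_\ell-hN)/T}.$$

**Removing close encounters.** Apply (3) to each bond. The resulting operator preserves the set of doubly occupied sites, and is at least $\epsilon\kappa$ when that set is nonempty.

When the set is empty, a state is a function $\psi$ on $X(\ell)$ with values in $(\mathbb C^2)^{\otimes N}$. Its energy is at least $\mathcal E+(1-\epsilon)\mathcal I$, where:

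- $\mathcal E$ collects the edges between configurations with no short gap;
- $\mathcal I$ collects all other edges, together with the contact terms $2\langle\psi,\hat\lambda_i^{-1}\psi\rangle$ at $r_i=1$.

Close gap $i$ from $r$ to $1$ by moving one of its two particles, and call the successive amplitudes $\psi_r,\dots,\psi_1$. The Cauchy–Schwarz inequality, in each eigenspace of $\hat\lambda_i$, gives

$$\sum_{j=1}^{r-1}|\psi_{j+1}-\psi_j|^2+\langle\psi_1,\hat\lambda_i^{-1}\psi_1\rangle\ge\langle\psi_r,(r-1+\hat\lambda_i)^{-1}\psi_r\rangle. \tag{7}$$

We use (7) twice. First, start from each configuration with no short gap and $r_i=R$, and move either particle. Along such a path only gap $i$ is short. The paths are therefore edge-disjoint, and each contact is reached at most twice. Thus

$$\mathcal I\ge2\sum_i\sum_{\substack{r_i=R\\ \text{no short gap}}}\langle\psi,(R+q_i)^{-1}\psi\rangle .$$

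Second, start from each configuration that has a short gap, and close the first such gap by moving its right particle. Each term of $\mathcal I$ is used at most $R$ times. The total weight of these configurations is therefore at most $R(R+\lambda_0)\mathcal I$.

Spend $(1-2\epsilon)\mathcal I$ on the first bound and $\epsilon\mathcal I$ on the second, and remove $R-1$ sites from every gap. In the $N$-hole sector this yields

$$H_\ell\ge K[\hat\gamma]\oplus\kappa_R,\qquad \hat\gamma_i=\frac{1-2\epsilon}{R+q_i}. \tag{8}$$

Here $\kappa_R>0$ is independent of $h$ and $N$, and $K$ acts on $X(m)$ with $m=\ell-(N-1)(R-1)$. The first summand is absent if $m<N$.

**Separating charge and spin.** Let $B=2+\|q_i\|^2$. For $a=0,1$, define

$$\gamma_i^a=\begin{cases}(R+B/R+2q_i)^{-1},& i\equiv a \pmod 2,\\ (R+B/R)^{-1},&\text{otherwise.}\end{cases}$$

Expanding in $1/R$,

$$\hat\gamma_i-\epsilon-\tfrac{1-\epsilon}2(\gamma_i^0+\gamma_i^1)=(B-1-q_i^2)R^{-3}+O(R^{-4})\ge0$$

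for large $R$. Hence

$$K[\hat\gamma]\ge\epsilon K[1]+\tfrac{1-\epsilon}2\big(K[\gamma^0]+K[\gamma^1]\big).$$

The $q_i$ of one parity commute, so Lemma 1 applies to $K[\gamma^a]$ in each of their joint eigenspaces. Adding the two operator inequalities gives

$$K[\hat\gamma]-hN\ge\epsilon(K[1]-hN)-(1-\epsilon)\Big\{h+p_F(h,0)\Big[\ell+300+\frac{BN}R+\sum_iq_i\Big]\Big\}.$$

For small $h$ it follows that

$$K[\hat\gamma]-hN\ge\epsilon(K[1]-hN)-p_0\sum_iq_i-(1-\epsilon)\ell p_F(h,0)-Ch-\frac{CNp_0}R. \tag{9}$$

The first term acts only on positions and the second only on spins.

**Summing over states.** Since $Q_i\ge0$, joining two spin chains increases the partition function. Therefore $\operatorname{Tr}e^{p_0\sum q_i/T}\le Ce^{N\eta/T}$. The levels of $K[1]$ only decrease when $m$ is replaced by $\ell$.

Put $\eta'=\eta+Cp_0/R$, and let $\Xi_1$ be the contribution of the first summand in (8), summed over $N\ge0$. By (9) and then (4),

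$$\begin{aligned}T\ln\Xi_1&\le(1-\epsilon)\ell p_F(h,0)+\epsilon\ell\,p_F(h+\eta'/\epsilon,T/\epsilon)+Ch\\&\le\ell\big[p_0+n_0\eta'+C_Rh^{5/2}\big]+Ch. \end{aligned}\tag{10}$$

The other states are negligible. If $N\le\kappa_R/(2h)$, the second summand in (8) has $H_\ell-hN\ge\kappa_R/2$.

For larger $N$ we bound the whole sector. By the table, $b_x$ dominates a positive multiple of its value at $U=V=0$. The Pauli principle then gives $H_\ell\ge N^3/(C\ell^2)\ge2hN$ for small $h$, because $N^2/\ell^2\ge h^{1/2}/C_R$. Again $H_\ell-hN\ge\kappa_R/2$.

All these states contribute at most $4^\ell e^{-\kappa_R/(2T)}\le1$, since $T\ell\to0$. Finally $h/\ell=o(h^2)$, so (10) gives

$$p\le p_0+n_0\eta+[C/R+o(1)]h^2. \tag{11}$$

### 2.3 Lower bound on the pressure

Now take $L=\lceil h^{-5/4}\rceil$, $N=\lfloor n_0L\rfloor$ and $\ell=L-N+1$. Let $H^D$ be the hole Hamiltonian of $\ell$ sites flanked by empty sites. Restricting the trace to states in which every $(\ell+1)$-th site is empty gives

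$$(\ell+1)p\ge T\ln\operatorname{Tr}_Ne^{-(H^D-hN)/T}. \tag{12}$$

We represent a doubly occupied site by $r_i=0$, with spins $i$ and $i+1$ in a singlet. The coordinates $y_i=x_i+i-1$ then lie in $X(L)$.

Consider states supported on configurations with at most one short gap. On them, the quadratic form of $H^D$ is that of $K^D+\sum_iw_i$. Here $K^D$ is $2N$ minus the adjacency matrix of $X(L)$. The term $w_i$ consists of the potential $U$ at $r_i=0$, the potential $V$ at $r_i=1$, and an extra amplitude $-(\sqrt2-1)$ on the edges between $r_i=0$ and $r_i=1$.

Let $\Psi>0$ be the normalized ground state of $K^D$. It is the Slater determinant of

$$\varphi_j(v)=\sqrt{\tfrac2{L+1}}\,\sin k_jv,\qquad k_j=\frac{\pi j}{L+1},\qquad 1\le j\le N.$$

Its energy $E\le\sum_jk_j^2$ satisfies $hN-E\ge Lp_0-Ch$.

**Lemma 2.** *Let $u_i=\sum_{y:\,r_i=0}\Psi(y)^2$, and let $M(y)$ be the number of gaps not exceeding $R$. Then:*

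1. *$\sum_iu_i=\frac12Np_0(1+o(1))$.*
2. *$\sum_y\Psi^2M\le C_RLh^2$ and $\sum_y\Psi^2M(M-1)=o(Lh^2)$. The probability of a gap at most $R$ beginning at a given site is at most $C_Rh^2$.*
3. *For $r\le R$, let $y^*$ be obtained from $y$ by moving particle $i+1$ until $r_i=0$. Then*
$$\sum_i\sum_{y:\,r_i=r}|\Psi(y)-(r+1)\Psi(y^*)|^2\le C_RLh^3 .$$
*The same holds if particle $i$ is moved instead.*

*Proof.* Let $a_v$ be the annihilation operator at site $v$, projected onto the occupied modes. Its norm is the Euclidean norm of $(\varphi_j(v))_{j\le N}$, and likewise for linear combinations. Since $k_j\le\sqrt h$, Taylor's formula gives, for $1\le g\le R+1$,

$$\|a_v\|\le Ch^{1/4},\qquad\|a_{v+g}-a_v\|\le C_Rh^{3/4},$$

$$\|a_{v\pm g}-a_v-g(a_{v\pm1}-a_v)\|\le C_Rh^{5/4}.$$

Using $a_v^2=0$, we obtain

$$\|a_{v+g}a_v\|\le C_Rh,\qquad\|(a_{v\pm g}-ga_{v\pm1})a_v\|\le C_Rh^{3/2}.$$

The second bound, squared and summed over $v$, gives item 3. The first gives item 2: two disjoint close pairs contribute at most $C_RL^2h^4$, and close triples at most $C_RLh^{5/2}$.

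For item 1, orthogonality of the sines gives

$$\sum_iu_i=\sum_{j<j'}\sum_v\big[\varphi_j(v)\varphi_{j'}(v+1)-\varphi_j(v+1)\varphi_{j'}(v)\big]^2=\frac2{L+1}\sum_{j<j'}(1-\cos k_j\cos k_{j'}).$$

This equals $\frac{\pi^2}3Nn_0^3(1+o(1))$, and $p_0=\frac{2\pi^2}3n_0^3$. ∎

Define the spin operators

$$F_i(r)=(R+1)\frac{r+q_i}{R+q_i}\quad(1\le r\le R),\qquad F_i(0)=\frac{2\sqrt2}{U+4}\,Q_iF_i(1).$$

Set $G(y)=1$ if no gap is short, $G(y)=F_i(r_i)/(r_i+1)$ if $r_i$ is the only short gap, and $G(y)=0$ otherwise. For each spin vector $\chi$, our trial state is $\psi_\chi=\Psi G\chi$. It satisfies the singlet constraint. By item 2,

$$\|\psi_\chi\|^2=|\chi|^2\big(1+O(C_RLh^2)\big),\qquad Lh^2\to0. \tag{13}$$

Because $K^D\Psi=E\Psi$,

$$\langle\psi_\chi,(K^D-E)\psi_\chi\rangle=\sum_{\text{edges }yy'}\Psi(y)\Psi(y')\,|(G(y)-G(y'))\chi|^2 .$$

Only edges on which some gap changes between $r$ and $r+1\le R$ contribute. We evaluate these edges and the terms $w_i$ with Lemma 2.

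By item 2, we may ignore the presence of a second gap at most $R$, and also pairs within distance $R+1$ of a wall. By item 3 and the Cauchy–Schwarz inequality, we may replace $\Psi(y)$ by $(r_i+1)\Psi(y^*)$. Each step costs $o(Lh^2)|\chi|^2$. Since either particle can change a gap, the result is

$$\langle\psi_\chi,(H^D-E)\psi_\chi\rangle=\sum_iu_i\langle\chi,W_i\chi\rangle+o(Lh^2)|\chi|^2,$$

where, dropping the index on $F$,

$$W_i=2\sum_{r=0}^{R-1}(r+1)(r+2)\Big(\frac{F(r+1)}{r+2}-\frac{F(r)}{r+1}\Big)^2+UF(0)^2+VF(1)^2-4(\sqrt2-1)F(0)F(1).$$

Each summand equals

$$(F(r+1)-F(r))^2+\frac{F(r)^2}{r+1}-\frac{F(r+1)^2}{r+2}.$$

After telescoping, the terms at the origin combine to

$$(U+4)F(0)^2-4\sqrt2F(0)F(1)+(V+2)F(1)^2=2\hat\lambda_i^{-1}F(1)^2 .$$

Therefore

$$W_i=\frac{2(R+1)^2}{R+q_i}-2(R+1)=2(1-q_i)+O(1/R).$$

By (13) and the min–max principle, the lowest $2^N$ eigenvalues of $H^D-E$ are at most those of $\sum_i2u_i(1-q_i)$, plus $[C/R+o(1)]Lh^2$.

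Apply the Gibbs variational principle to this spin operator. As trial state, take the Gibbs state of the periodic $N$-spin Heisenberg chain at temperature $\tau$. In that state $\langle q_i\rangle$ is independent of $i$, so only $\sum_iu_i$ enters. Item 1 gives

$$T\ln\operatorname{Tr}e^{-\sum2u_i(1-q_i)/T}\ge N(\eta-p_0)-o(Lh^2).$$

Inserting this in (12),

$$(\ell+1)p\ge(L-N)p_0+N\eta-[C/R+o(1)]Lh^2 .$$

Since $L-N=\ell-1$, this matches (11). Letting $h\to0$ and then $R\to\infty$ proves the Proposition. ∎

## 3 Results

The anomaly is governed by a single function, which does not depend on $t$, $U$ or $V$:

$$\Phi(\tau)=\tau^{-1/3}s_H(\tau).$$

It is increasing precisely where the specific heat $\tau s_H'$ of the Heisenberg chain exceeds one third of its entropy.

**Lemma 3.** *$\Phi$ has a strict local maximum at some $\tau_*\in(0,5/2)$.*

*Proof.* Jensen's inequality gives $\omega(\tau)\ge\tau\ln2+\frac14$.

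For an upper bound, apply the Golden–Thompson inequality to the even and odd bonds. Each factor $e^{Q_i/\tau}=1+(e^{1/\tau}-1)Q_i$ then occurs once. Tracing out the spins successively from one end gives

$$\omega(\tau)\le\tau\ln\frac{3+e^{1/\tau}}2 .$$

The ground-state energy per bond of $\sum\mathbf S_i\cdot\mathbf S_{i+1}$ is $\frac14-\ln2$ [12], so $\omega(0^+)=\ln2$. Consequently

$$\int_0^1\tau^{1/3}\Phi\,d\tau=\omega(1)-\ln2\le\ln\frac{3+e}4<0.358,$$

$$\int_1^2\tau^{1/3}\Phi\,d\tau=\omega(2)-\omega(1)\ge2\ln2+\frac14-\ln\frac{3+e}2>0.585 .$$

The integrals of $\tau^{1/3}$ over these intervals are $3/4$ and less than $1.14$. Hence $\Phi(\tau_1)<0.478$ for some $\tau_1\in(0,1)$, and $\Phi(\tau_2)>0.513$ for some $\tau_2\in(1,2)$. Also $s_H\le\ln2$ gives $\Phi(5/2)<0.511$.

The maximum of $\Phi$ on $[\tau_1,5/2]$ is therefore interior. It is a strict local maximum because $\Phi$ is analytic [11] and not constant. ∎

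### Case 1: $(U,V)\in\mathcal R$

Restoring $t$, we have

$$P_c=U+4V+4t,\qquad\Lambda=\frac{16t^3}{(V+2t)\,[(U+4t)(V+2t)-8t^2]}.$$

We parametrize pressures just below saturation by

$$P_T(\tau)=P_c-2t\Big(\frac{3\pi T}{2\Lambda t\,\tau}\Big)^{2/3}.$$

**Theorem.** *Let $t>0$ and $(U,V)\in\mathcal R$. The infinite chain has the following properties.*

**(a)** *As $T\to0$, uniformly for $\tau$ in compact subsets of $(0,\infty)$, the entropy per particle is*

$$\bar s\big(P_T(\tau),T\big)=\frac12\Big(\frac{3T}{2\pi^2\Lambda t}\Big)^{1/3}\big[\Phi(\tau)+o(1)\big]. \tag{14}$$

**(b)** *For every sufficiently small $T>0$ there is a pressure $P_*(T)<P_c$ such that $\alpha<0$ immediately below $P_*(T)$ and $\alpha>0$ immediately above it. As $T\to0$,*

$$T=\big(1+o(1)\big)\,\frac{\tau_*\Lambda}{3\sqrt2\,\pi}\,\frac{(P_c-P_*(T))^{3/2}}{\sqrt t}. \tag{15}$$

**(c)** *Every isobar through a point with $\alpha<0$ has a density maximum at a higher temperature.*

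*Proof.* Set $t=1$.

(a) By the Proposition, the functions

$$\tau\mapsto\frac{p(h,\tau J)-p_0-n_0(\lambda_1-1)p_0}{n_0J}$$

converge pointwise to $\omega$. They are convex and $\omega$ is differentiable, so their derivatives converge locally uniformly. By (2), $s=\partial_Tp$, and thus

$$s=n_0\,[s_H(\tau)+o(1)].$$

The Proposition and monotonicity in $T$ also give $p(2h,T)=O(h^{3/2})$, locally uniformly in $\tau$. Convexity in $h$ then yields

$$0\le2-\rho=\partial_hp\le p(2h,T)/h\to0 .$$

Equation (2) gives $P_c-P=2h(1+o(1))$.

Now fix $T$ and vary $\tau=T/J(h)$. The pressure is continuous and increasing in $\tau$, and equals $P_T(\tau+o(1))$. Moreover $n_0^3=3T/(2\pi^2\Lambda\tau)$. Substituting in $\bar s=s/\rho$ proves (14).

(b) Choose a small closed interval around $\tau_*$ on which $\tau_*$ is the only maximizer of $\Phi$. By (14), for small $T$ the function $\bar s$ attains its maximum on the corresponding pressure interval at an interior point

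$$P_*(T)=P_T(\tau_*+o(1)).$$

This is (15). Since $\bar s$ is analytic and not constant in $P$, its derivative is positive just below $P_*$ and negative just above. Equation (1) gives the signs of $\alpha$.

(c) The hopping and interaction terms are bounded per site, so

$$|P(\mu,T)-2T\ln(1+e^{\mu/T})|\le C .$$

Along an isobar, $P(\mu+T,T)$ therefore stays bounded. Convexity gives $T\rho\le P(\mu+T,T)$, so $\rho\to0$ as $T\to\infty$. A positive density that increases at some temperature must then have a later maximum. ∎

The theorem differs from the pair approximation of Ref. [4] in three ways.

- The saturation pressure is $U+4V+4t$, whereas independent pairs give $U+4V+2t$.
- The entropy peak has height proportional to $T^{1/3}$, whereas the peaks of independent pairs keep a finite height at $T=0$.
- Near a level crossing of one pair, the entropy per particle depends to leading order only on $(P_c-P)/T$, so the TMD line ends linearly. In the chain, the sign change (15) has exponent $3/2$.

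For the plain Hubbard chain, $V=0$, we have $\Lambda=4t/U$. The anomaly is thus present for every $U>0$, without any neighbor interaction.

### Case 2: the neighborhood of $U=V=0$

The free point lies on the boundary of $\mathcal R$. There, at $\mu=-2t\cos k$ with $0<k<\pi$, the Sommerfeld expansion gives

$$\rho\to\frac{2k}\pi,\qquad\frac{\bar s}T\to\frac{\pi^2}{6t\,k\sin k}\qquad(T\to0).$$

The second limit is larger at $k=5\pi/6$ than at $k=\pi/2$. At small $T$, the entropy per particle therefore increases with pressure somewhere between these two points.

At fixed $T>0$ and $\mu$, $\bar s$ is continuous in $U$ and $V$, so this strict inequality survives small interactions of either sign. Combining this with the Theorem gives the following.

**Corollary.** *For every $t>0$, the infinite chain has a density anomaly for all $U\ge0$ and $V\ge0$, throughout $\mathcal R$, and in a neighborhood of $U=V=0$.*

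That neighborhood includes couplings with $U<0$ and $V<0$, for which Ref. [4] reports no anomaly.

## 4 Conclusions

We have proved that the density anomaly found with independent pairs in Ref. [4] is a property of the infinite extended Hubbard chain. It occurs for every nonzero hopping and all repulsive couplings, and for an explicit range of partly attractive ones. Near saturation it arises because compression disorders the spins of the holes. Its shape is universal: after a shift by $P_c$, the interactions enter (14) and (15) only through $\Lambda$.

Several questions remain open. We have not counted the anomalous regions at lower pressures, and we have not shown that $\Phi$ has only one local maximum. If it has several, each produces a sign change of the form (15). Outside the closure of $\mathcal R$, two holes bind into a pair and the positivity of $b_x$ fails. Apart from the neighborhood of the free point, our results do not cover that regime.

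## References

[1] M. R. Sadr-Lahijany, A. Scala, S. V. Buldyrev and H. E. Stanley, Phys. Rev. E **60**, 6714 (1999).

[2] F. B. V. da Silva, F. A. Oliveira and M. A. A. Barbosa, *Residual entropy and waterlike anomalies in the repulsive one dimensional lattice gas*, arXiv:1503.03007.

[3] E. O. Rizzatti, M. A. A. Barbosa and M. C. Barbosa, arXiv:1805.12470 and arXiv:1904.10868.

[4] M. A. Habitzreuter, E. O. Rizzatti and M. C. Barbosa, *Waterlike density anomaly in fermions*, arXiv:2306.01161.

[5] M. A. Habitzreuter et al., *Specific heat and density anomaly in the Hubbard model*, preprint.

[6] O. I. Pâţu, A. Klümper and A. Foerster, *Quantum critical behavior and thermodynamics of the repulsive one-dimensional Hubbard model in a magnetic field*, arXiv:1910.09535.

[7] M. Garst and A. Rosch, Phys. Rev. B **72**, 205129 (2005).

[8] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

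[9] G. A. Fiete, Rev. Mod. Phys. **79**, 801 (2007).

[10] J. Agerskov, R. Reuvers and J. P. Solovej, *Ground state energy of dilute Fermi gases in 1D*, arXiv:2509.00536.

[11] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[12] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938); C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).
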